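# Hadamard parametrix of the Feynman Green's function of a charged scalar field to all orders and beyond caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singularities of the Feynman Green's function of a charged scalar field are usually described by covariant Taylor series for the Hadamard coefficients. These series are truncated at finite order and apply only to nearby points. We remove both restrictions, for an arbitrary smooth metric and electromagnetic potential in any dimension $d\ge3$. Each Hadamard coefficient is written exactly as a finite sum of integrals along the connecting geodesic, built from curvature tensors, the field strength and the Green's function of the Jacobi equation. The integrals remain finite after the geodesic has passed through conjugate points, where the usual transport integrals diverge. We prove that, on a globally hyperbolic space-time, they give the complete singularity of the Feynman Green's function along every null geodesic whose end points are not conjugate. In five dimensions we evaluate the charge dependence of the first subleading coefficient exactly, and give all the terms needed to renormalize the stress-energy tensor on a general background.

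## 1. Introduction

Quantum field theory on curved space-time describes quantum matter in a classical gravitational field, and its predictions are extracted from two-point functions [1, 2]. These are singular whenever the two points are joined by a null geodesic. For nearby points, the singularity must be subtracted to obtain a finite current or stress-energy tensor. For distant points, it affects the response of detectors and the self-force on a particle [3], and it appears in correlation functions on black hole backgrounds [4].

For nearby points the singularity is described by the Hadamard parametrix. Its coefficients were expanded for a neutral scalar field by Décanini and Folacci [5], and for a charged field in two, three and four dimensions by Balakumar and Winstanley [6]. The four-dimensional expansions have since been applied to charged black holes [7]. Balakumar and Winstanley also treated five dimensions [8]. They reached the order needed for the current on a general background, and the order needed for the stress-energy tensor in Minkowski space-time. The related heat kernel coefficients with a gauge field have been computed through mass dimension six [9], and there are general formulae for their Taylor coefficients [10].

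All these expansions are about coincident points. A long null geodesic generally passes through caustics, where the integrals defining the Hadamard coefficients diverge. Beyond a caustic, the leading singularity of the retarded Green's function has been found on general four-dimensional space-times [11], and subleading terms on particular ones, including Schwarzschild [12, 13]. The theory of Fourier integral operators provides global parametrices [14, 15], but it specifies their lower-order terms through further differential equations.

In this paper we give every Hadamard coefficient in closed form at finite separation, and prove that the same expressions hold beyond any number of caustics. Section 2 sets out the theory and the properties of Hadamard states that we use. Section 3 derives the closed form (3.13) and the global parametrix (3.20), which are our main results. In section 4 we specialize to five dimensions and complete the expansions of [8]. Section 5 contains our conclusions and a comparison with earlier work.

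## 2. Charged scalar field theory

We consider a complex scalar field of mass $m$, charge $q$ and curvature coupling $\xi$ on a smooth, globally hyperbolic space-time $M$ of dimension $d\ge3$. It satisfies

$$
L\Phi=0,\qquad L=D_\mu D^\mu-m^2-\xi R,\qquad D_\mu=\nabla_\mu-iqA_\mu . \tag{2.1}
$$

The signature is mostly plus, $[\nabla_\mu,\nabla_\nu]v^\rho=R^\rho{}_{\lambda\mu\nu}v^\lambda$ and $F_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu$. The potential may be any smooth $U(1)$ connection, and no field equations are imposed on the background. We write

$$
P=\left(\tfrac16-\xi\right)R-m^2,\qquad j_\mu=\nabla^\alpha F_{\alpha\mu}.
$$

A geodesic $\gamma$ from $x'$ to $x$ is always affinely parametrized by $s\in[0,1]$, with tangent $X$. We set $\sigma=\frac12X^2$ and $I=\exp(iq\int_\gamma A)$, and denote the Van Vleck-Morette determinant by $\Delta$.

In a convex normal neighbourhood, the DeWitt coefficients [1] are the smooth solutions of

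$$
a_0=1,\qquad (n+\sigma^{;\mu}\nabla_\mu)a_n=(\Delta^{1/2}I)^{-1}L\,(\Delta^{1/2}I\,a_{n-1}). \tag{2.2}
$$

These transport equations state that the proper-time kernel

$$
k(\tau;x,x')=i(4\pi i\tau)^{-d/2}e^{i\sigma/2\tau}\Delta^{1/2}I\sum_{n\ge0}a_n\,(i\tau)^n \tag{2.3}
$$

solves $\partial_\tau k=iLk$ order by order in $\tau$. It is known that $a_n(x,x')=a_n(x',x)^*$ [16], so that, regarding $k$ as an operator, $\partial_\tau k=ikL$ as well. Using Borel's lemma, we replace the sum in (2.3) by a smooth function of $(\tau,x,x')$ with that Taylor series. Both equations then hold up to errors whose amplitudes vanish to all orders at $\tau=0$.

Integrating the $n$th term of (2.3) over $0<\tau<1$ gives $\Delta^{1/2}Ia_nZ_n(\sigma)$ plus a smooth function. Here, with $\ell=n+1-d/2$,

$$
Z_n(\sigma)=\frac1{(4\pi)^{d/2}}\times
\begin{cases}
-\dfrac{(-\sigma/2)^\ell}{\ell!}\,\ln(\sigma+i0), & \ell=0,1,2,\dots,\\[2mm]
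\Gamma(-\ell)\left(\dfrac{\sigma+i0}2\right)^{\ell}, & \text{otherwise.}
\end{cases}\tag{2.4}
$$

The Feynman Green's function is defined by $-iG_{\rm F}=\langle T[\hat\Phi(x)\hat\Phi^\dagger(x')]\rangle$ and satisfies $LG_{\rm F}=0$ for $x\ne x'$. We take the state to be Hadamard, and use two standard properties of such states [17]. The first is that, for nearby points,

$$
-iG_{\rm F}\sim\Delta^{1/2}I\sum_{n\ge0}a_nZ_n(\sigma). \tag{2.5}
$$

The symbol $\sim$ means that the remainder has any prescribed number of continuous derivatives once enough terms are kept. The second is that, for $x\neq x'$, the wavefront set of $G_{\rm F}$ contains only positive multiples of the covectors

$$
p_\gamma=\big(x,X_\mu(1);\,x',-X_\mu(0)\big), \tag{2.6}
$$

where $\gamma$ is a null geodesic from $x'$ to $x$. Since $M$ has no closed causal curves, $p_\gamma$ determines $\gamma$.

## 3. Hadamard parametrix of the Feynman Green's function at finite separation

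We first use an example to show what goes wrong at a caustic. We then construct the coefficients on a general background, and finally show that they describe the singularities of $G_{\rm F}$ globally.

### 3.1. Charged scalar field on a five-dimensional product space-time

Let $M$ be the product of three-dimensional Minkowski space-time and a unit two-sphere carrying a uniform magnetic field $B$. If $\gamma$ sweeps out an angle $\theta$ on the sphere, then $\Delta=\theta/\sin\theta$. In the gauge $I=1$ the potential is azimuthal, with magnitude $B\tan(\theta/2)$. Equation (2.2) becomes

$$
\frac{d}{d\theta}(\theta a_1)=\frac14+\frac14\left(\frac1{\sin^2\theta}-\frac1{\theta^2}\right)-m^2-2\xi-q^2B^2\tan^2\frac\theta2 , \tag{3.1}
$$

and for $\theta<\pi$ its regular solution is

$$
a_1=\frac14+\frac{1-\theta\cot\theta}{4\theta^2}-m^2-2\xi-q^2B^2\left[\frac2\theta\tan\frac\theta2-1\right]. \tag{3.2}
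$$

The right-hand side of (3.1) is not integrable at $\theta=\pi$. The transport equation therefore leaves a new constant undetermined after each caustic, and the same happens for every higher coefficient. Our construction fixes all these constants. In this example it shows that (3.2) remains correct between all later caustics.

### 3.2. Geometric quantities along the geodesic

Fix a geodesic $\gamma$ of any length and causal character. Latin indices refer to a parallel orthonormal frame along $\gamma$, with metric $\eta$, and $\mathsf T$ denotes the adjoint with respect to $\eta$. A vector in place of an index denotes contraction. Thus $F_{yX}=F_{ab}y^aX^b$ and $\nabla_y^k=y^{a_1}\cdots y^{a_k}\nabla_{a_1}\cdots\nabla_{a_k}$.

The Jacobi equation is

$$
\ddot Y+\mathcal KY=0,\qquad \mathcal K_{ab}=R_{aXbX}. \tag{3.3}
$$

Let $S$ and $\tilde S$ be its matrix solutions with $S(0)=\tilde S(1)=0$ and $\dot S(0)=-\dot{\tilde S}(1)=1$. Conservation of the Wronskian gives $\tilde S(0)=S(1)^{\mathsf T}$. The end points are non-conjugate when this matrix is invertible. In that case $\Delta_\gamma=1/\det S(1)$, and the Dirichlet Green's function of $-(\partial_s^2+\mathcal K)$ is

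$$
\mathcal G(s,s')=\tilde S(s)\,\tilde S(0)^{-1}S(s')^{\mathsf T}\quad(s\ge s'),\qquad \mathcal G(s',s)=\mathcal G(s,s')^{\mathsf T}. \tag{3.4}
$$

Conjugate points in the interior of $\gamma$ do not make $\mathcal G$ singular. This is the property on which our construction rests.

We also need normal coordinates $x_s(y)=\exp_{\gamma(s)}y$ whose origin moves along $\gamma$. Let $Y_0(u)$ and $Y_1(u)$ be the matrix Jacobi fields along $u\mapsto x_s(uy)$, in a parallel frame, with initial values and derivatives $(1,0)$ and $(0,1)$ respectively. Write $\mathcal R_k$ for the matrix $\nabla_y^kR^a{}_{yby}$ at $\gamma(s)$. Iterating the Jacobi equation gives the Taylor series

$$
Y_\alpha(u)=\sum_{r\ge0}\ \sum_{k_1,\dots,k_r\ge0}\frac{(-1)^r\,u^{l_r}\,\mathcal R_{k_r}\cdots\mathcal R_{k_1}}{\prod_{i=1}^rk_i!\,l_i(l_i-1)},\qquad l_0=\alpha,\quad l_i=l_{i-1}+k_i+2 . \tag{3.5}
$$

The derivatives of $x_s(y)$ with respect to $y$ and $s$ are $Y_1(1)$ and $Y_0(1)X$. Hence the metric $h$, the volume factor $J$, and the components $T^a$ of $\partial_sx_s(y)$ in these coordinates are

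$$
h=Y_1^{\mathsf T}Y_1,\qquad J=\det Y_1,\qquad T=Y_1^{-1}Y_0X\qquad(u=1). \tag{3.6}
$$

We fix the gauge by parallel transport, first along $\gamma$ and then radially. The pull-back of the potential to $(s,y)$ is $\mathsf A_a\,dy^a+\mathsf A_s\,ds$, with $y^a\mathsf A_a=0$ and $\mathsf A_s(s,0)=0$. Integrating the field strength radially gives

$$
\mathsf A_a=\int_0^1du\sum_k\frac{u^k}{k!}\nabla_y^kF_{yb}\,Y_1(u)^b{}_a,\qquad
\mathsf A_s=\int_0^1du\sum_k\frac{u^k}{k!}\nabla_y^kF_{yb}\,[Y_0(u)X]^b . \tag{3.7}
$$

Only finitely many terms of these series enter any one Hadamard coefficient. The first few are

$$
\begin{aligned}
h^{-1}&=1+\tfrac13\mathcal R_0+\tfrac16\mathcal R_1+\tfrac1{20}\mathcal R_2+\tfrac1{15}\mathcal R_0^2+\dots,\\
T&=\left(1-\tfrac13\mathcal R_0-\tfrac1{12}\mathcal R_1-\tfrac1{60}\mathcal R_2-\tfrac1{45}\mathcal R_0^2+\dots\right)X,\\
\mathsf A_a&=\tfrac12F_{ya}+\dots,\qquad \mathsf A_s=F_{yX}+\tfrac12\nabla_yF_{yX}+\dots .
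\end{aligned}\tag{3.8}
$$

### 3.3. Proper-time equation in moving coordinates

Put $t=i\tau$, and suppose that $\partial_s\psi=tL\psi$. In the moving coordinates this reads

$$
(\partial_s-iq\mathsf A_s)\psi=tL\psi+T^aD_a\psi,\qquad D_a=\partial_a-iq\mathsf A_a .
$$

The pulled-back volume form is closed, so $\partial_sJ=\partial_a(JT^a)$. We also have $J^{1/2}LJ^{-1/2}=D_ah^{ab}D_b+Q$, where

$$
Q=-J^{-1/2}\partial_a(h^{ab}\partial_bJ^{1/2})-m^2-\xi R(x_s(y))=P+O(y).
$$

The substitution

$$
\psi=J^{-1/2}\exp\left[-\frac{sX^2+2X\cdot y}{4t}\right]\phi \tag{3.9}
$$

therefore gives $\partial_s\phi=\mathcal H\phi$, with

$$
\mathcal H=tD_ah^{ab}D_b+\tfrac12\{T^a-h^{ab}X_b,\,D_a\}+\frac{X^2+h^{ab}X_aX_b-2X_aT^a}{4t}+iq\mathsf A_s+tQ . \tag{3.10}
$$

Braces denote the anticommutator.

Define $v_a=-2t\,\partial_a$, so that $[y^a,v^b]=2t\eta^{ab}$. Assign degree $1$ to $t$ and degree $\frac12$ to $y$ and $v$. Expanding (3.10) with (3.5)–(3.7) gives

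$$
\mathcal H=\mathcal H_0+\sum_{k\ge1}\mathcal V_k,\qquad \mathcal H_0=\frac{v^2+y\cdot\mathcal Ky}{4t}, \tag{3.11}
$$

where $\mathcal V_k$ is the part of degree $k/2$. It is a polynomial in $y$ and $v$ whose coefficients are local covariant quantities at $\gamma(s)$. From (3.8),

$$
\begin{aligned}
\mathcal V_1={}&\frac1{12t}\nabla_yR_{XyXy}+\frac1{6t}\{R_{ayXy},v^a\}+iqF_{yX},\\
\mathcal V_2={}&\frac1{48t}\nabla_y^2R_{XyXy}+\frac1{36t}R_{ayXy}R^a{}_{yXy}+\frac1{16t}\{\nabla_yR_{ayXy},v^a\}\\
&+\frac1{12t}v^aR_{ayby}v^b+\frac{iq}2\left(\nabla_yF_{yX}+F_{yv}\right)+tP .
\end{aligned}\tag{3.12}
$$

### 3.4. Closed form of the Hadamard coefficients

For a geodesic with non-conjugate end points, define $a_0^\gamma=1$ and

$$
\boxed{\;a_n^\gamma\,t^n=\sum_{r=1}^{2n}\ \sum_{\substack{k_1+\dots+k_r=2n\\k_i\ge1}}\ \int_{1>s_1>\dots>s_r>0}d^rs\;\big\langle\mathcal V_{k_1}(s_1)\cdots\mathcal V_{k_r}(s_r)\big\rangle\;} \tag{3.13}
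$$

The brackets denote the sum over all complete pairings of the factors $y$ and $v$. Each pair, taken in the order in which it is written, is replaced by

$$
\langle y^a(s)\,y^b(s')\rangle=2t\,\mathcal G^{ab}(s,s'),\qquad s\ge s', \tag{3.14}
$$

differentiated with respect to the parameter of each factor that is a $v$. Pairs within one vertex are evaluated in the limit $s\downarrow s'$. The integrands are smooth on the closed domain of integration, so no regularization is needed. We now show that $a^\gamma_n$ solves (2.2).

**Dyson series.** Set $y=\sqrt\tau\,z$. Then $\mathcal H_0=i(\partial_z^2-\frac14z\cdot\mathcal Kz)$, and $\mathcal V_k$ is $\tau^{k/2}$ times a differential operator in $z$ with polynomial coefficients.

We use the standard properties of the evolution $\mathcal E_0(s,s')$ generated by a real quadratic Hamiltonian [18]. It is unitary, preserves the Schwartz space, and acts linearly on $y$ and $v$ by conjugation. Between non-conjugate points its kernel is a constant times the exponential of an imaginary quadratic form. For $\mathcal E_0(1,0)$ this constant, $c_\gamma$, has modulus $(4\pi)^{-d/2}|\Delta_\gamma|^{1/2}$.

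Let $\mathcal E(s,s')$ be the unique formal series in $\sqrt\tau$ with $\partial_s\mathcal E=\mathcal H\mathcal E$ and $\mathcal E(s',s')=1$. It is given by the Dyson series, and each of its coefficients is $\mathcal E_0$ times a polynomial differential operator. By uniqueness, $\mathcal E(s,s')\mathcal E(s',s'')=\mathcal E(s,s'')$.

The operators $y(s)=\mathcal E_0(s,0)^{-1}y\,\mathcal E_0(s,0)$ satisfy $\dot y=v$ and (3.3). Therefore

$$
y(s)=S(s)S(1)^{-1}y(1)+\tilde S(s)\tilde S(0)^{-1}y(0).
$$

Let $\langle O\rangle$ be $c_\gamma^{-1}$ times the kernel of $\mathcal E_0(1,0)\,O$ at $z=z'=0$. Then $\langle y(1)O\rangle=\langle Oy(0)\rangle=0$. Moving $y(1)$ to the left and $y(0)$ to the right proves Wick's theorem for this bracket. Since $[y^c(0),y^b(s')]=2tS^{bc}(s')$, the contraction is (3.14). Terms of half-integer degree contain an odd number of factors and vanish. It follows that

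$$
\mathcal E(1,0)\big|_{z=z'=0}=c_\gamma\sum_{n\ge0}a_n^\gamma t^n . \tag{3.15}
$$

**Identification with the proper-time kernel.** Suppose that the arc $\gamma([s',s])$ lies in a convex normal neighbourhood, and put $\delta=s-s'$. In the gauge of section 3.2, define

$$
\kappa(s,s')=\tau^{d/2}(JJ')^{1/2}\exp\left[\frac{\delta X^2+2X\cdot(y-y')}{4t}\right]k\big(\delta\tau;\,x_s(y),x_{s'}(y')\big), \tag{3.16}
$$

where $J'$ is evaluated at $(s',y')$. We claim that the Taylor series of $\kappa$ in $\sqrt\tau$, at fixed $z$ and $z'$, is the kernel of $\mathcal E(s,s')$.

We can write $\kappa=i(4\pi i\delta)^{-d/2}e^{i\Theta/2\delta}\beta$, where $\beta$ is smooth and

$$
\tau\Theta=\sigma\big(x_s(y),x_{s'}(y')\big)-\tfrac12\delta^2X^2-\delta X\cdot(y-y').
$$

By the first variation formula, the right-hand side vanishes to second order at $y=y'=0$. Hence $\Theta$ is smooth in $(\delta,z,z',\sqrt\tau)$. Each Taylor coefficient of $\kappa$ is thus a polynomial times the exponential of an imaginary quadratic form. The mixed derivative of this form is invertible, because $\sigma_{;\mu\nu'}$ is, so the coefficient preserves the Schwartz space. By section 3.3, the series satisfies $\partial_s\kappa=\mathcal H\kappa$.

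It remains to check the initial condition. On the set $\delta=0$, $z'=z$, the function $\Theta$ and its first derivatives vanish, its Hessian in $z'$ is $h_{ab}$, and $\beta=J$. For a test function $f$, apply stationary phase to $\int\kappa f\,dz'$, with large parameter $1/\delta$ and smooth parameters $(\delta,z,\sqrt\tau)$ [19]. The critical value of $\Theta$ is $O(\delta^2)$. The Gaussian integral cancels the prefactor $i(4\pi i\delta)^{-d/2}J$, since $|\det h|^{1/2}=J$ and $h$ has Lorentzian signature.

Thus $\kappa f\to f$ as $\delta\to0$, locally uniformly and with all derivatives in $z$ and $\sqrt\tau$. The series $\mathcal E(s,s')^{-1}\kappa(s,s')f$ is independent of $s$, and this limit shows that it equals $f$. The claim follows.

Setting $s=1$, $s'=0$ and $z=z'=0$ in (3.16), and comparing with (3.15), gives our first result.

> **Result 1.** If $\gamma$ lies in a convex normal neighbourhood, then $a_n(x,x')=a_n^\gamma$ for every $n$. Thus (3.13) solves the Hadamard transport equations exactly, on any smooth background and in any dimension.

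The same comparison gives $c_\gamma=i(4\pi i)^{-d/2}\Delta^{1/2}$ for such geodesics.

### 3.5. Hadamard parametrix beyond caustics

Cover $M$ by convex normal neighbourhoods whose pairwise intersections are convex. The kernel (2.3) is then single-valued on a neighbourhood of the diagonal [20]. Multiply it by a properly supported cutoff $\chi(x,x')$, supported in this neighbourhood and equal to one near the diagonal. For an integer $N\ge2$, define

$$
k_N(\tau;x,x')=\int\prod_{i=1}^Nk(\tau/N;x_i,x_{i-1})\prod_{i=1}^{N-1}d{\rm vol}(x_i),\qquad H_N=\int_0^1k_N\,d\tau, \tag{3.17}
$$

with $x_0=x'$ and $x_N=x$.

We call $\gamma$ *$N$-fine* if each sub-arc of parameter length at most $1/N$ lies in a set of the cover and has its pair of end points in the interior of $\{\chi=1\}$. Every compact family of geodesics is $N$-fine for large $N$. Initial segments of an $N$-fine geodesic are also $N$-fine. We compare $H_N$ with $-iG_{\rm F}$, for $x\ne x'$, in five steps.

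**(i) Singularities of $H_N$.** The phase in (3.17) is $\Sigma/2\tau$, where $\Sigma=N\sum_i\sigma(x_i,x_{i-1})$. Its gradient vanishes only if all the $x_i$ coincide. Integration over $\tau$ therefore gives a distribution in $(x_0,\dots,x_N)$ whose wavefront set consists of positive multiples of $d\Sigma$ on $\Sigma=0$.

After integration over the intermediate points, only critical points of $\Sigma$ in $x_1,\dots,x_{N-1}$ contribute to the wavefront set [19]. At a critical point the tangents of successive arcs agree. Thus $x_i=\gamma(i/N)$ for an unbroken geodesic $\gamma$, and $\Sigma=\frac12X^2$. Hence the wavefront set of $H_N$ contains only multiples of the covectors (2.6). The singularity at $p_\gamma$ comes entirely from a neighbourhood of the critical point belonging to $\gamma$.

**(ii) Field equation.** Differentiate (3.17) with respect to $\tau$. In each of the $N$ terms, replace $\partial_\tau k$ by $iLk$, and move $L$ to the left using $kL=Lk$. This gives $\partial_\tau k_N=iLk_N$, up to integrals with the same phase $\Sigma/2\tau$. Their amplitudes vanish to all orders in $\tau$ wherever all the cutoffs are locally equal to one.

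For $x\ne x'$, non-stationary phase shows that $k_N\to0$ as a distribution when $\tau\to0$. So $LH_N$ equals the smooth function $-ik_N(1)$ plus the integrated errors. By the argument of step (i), $p_\gamma$ is not in the wavefront set of $LH_N$ if $\gamma$ is $N$-fine.

**(iii) Stationary phase.** Let $\gamma$ be $N$-fine with non-conjugate end points. The null vectors of the Hessian of $\Sigma$ are the Jacobi fields vanishing at both ends, so the critical point is nondegenerate. Its contribution $k_N^\gamma$ has a stationary phase expansion, valid with all derivatives in $x$ and $x'$.

The coefficients are found by setting $x_i=x_{i/N}(\sqrt\tau z_i)$, expanding in $\sqrt\tau$, and performing the Gaussian integrals. By (3.16), each factor becomes the kernel of $\mathcal E\big(\frac iN,\frac{i-1}N\big)$. The factors $J$ absorb the volume elements, and the terms in the exponent that are linear in $y$ cancel between neighbours. The Gaussian integrals then compose these kernels into $\mathcal E(1,0)$. Using (3.15) and restoring the original gauge,

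$$
k_N^\gamma\sim c_\gamma\,\tau^{-d/2}e^{i\sigma_\gamma/2\tau}I_\gamma\sum_{n\ge0}a_n^\gamma\,(i\tau)^n . \tag{3.18}
$$

**(iv) The phase of $c_\gamma$.** This phase is determined by the signature of the Hessian of $\Sigma$. For null $\gamma$, we follow the signature along the initial segments $\gamma|_{[0,s]}$, as in the Morse index theorem [21].

Up to a positive factor, the Hessian is the form $\int_0^s(\dot Y^2-Y\cdot\mathcal KY)$ on broken Jacobi fields vanishing at both ends. At a conjugate point, its $s$-derivative on a null vector $Y$ is $-\dot Y(s)^2$, by integration by parts. Now $Y\cdot X$ is an affine function that vanishes at both ends, so $\dot Y(s)$ is orthogonal to $X$. It is not parallel to $X$, since otherwise $Y$ would be a multiple of $X$ with only one zero. Hence $\dot Y(s)$ is space-like, and the derivative is negative definite.

Conjugate points on $\gamma$ are therefore isolated. At one of multiplicity $r$, exactly $r$ eigenvalues cross zero transversally from above, and each multiplies $c_\gamma$ by $-i$. In particular $\det S$ vanishes there to finite order. If $\nu_\gamma$ is the number of conjugate points counted with multiplicity, then

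$$
c_\gamma=i(4\pi i)^{-d/2}(-i)^{\nu_\gamma}|\Delta_\gamma|^{1/2}. \tag{3.19}
$$

The phase is unchanged for nearby geodesics, whether or not they are null.

**(v) Propagation.** Let $\gamma$ be any $N$-fine null geodesic, possibly with conjugate end points, and put $w=-iG_{\rm F}-H_N$. The covectors $\big(\gamma(s),X(s);x',-X(0)\big)$, for $0<s\le1$, form a bicharacteristic of $L$ acting on the first argument. By step (ii), it does not meet the wavefront set of $Lw$.

For small $s$, Result 1 and the $\tau$-integral of (3.18) show that $H_N$ has the singularity (2.5) at this covector. So the bicharacteristic starts outside the wavefront set of $w$. By the propagation of singularities theorem [14], it remains outside. Thus $p_\gamma$ is not in the wavefront set of $w$.

To finish, let $K$ be a compact set of pairs of distinct points. The null geodesics with end points in $K$ form a compact family. Indeed, by global hyperbolicity they all lie in one compact subset of $M$. Any sequence of their normalized initial tangents has a convergent subsequence. The limiting geodesic leaves that compact set at a finite parameter, and so do its neighbours, which bounds the parameter lengths.

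For large $N$, all these geodesics are therefore $N$-fine. By (2.6) and steps (i) and (v), the wavefront set of $w$ over $K$ is empty. If $K$ is a single pair that is not conjugate along any null geodesic, these geodesics are also isolated, and hence finite in number. Integrating (3.18) over $\tau$ for each of them gives our second result.

> **Result 2.** Let $G_{\rm F}$ be the Feynman Green's function of a Hadamard state on a globally hyperbolic space-time.
>
> (a) Near any compact set of pairs of distinct points, including conjugate pairs, $-iG_{\rm F}-H_N$ is smooth for all sufficiently large $N$.
>
> (b) Suppose that $x\ne x'$ are not conjugate along any null geodesic joining them. Then there are finitely many such geodesics, and near $(x,x')$
>
> $$
> -iG_{\rm F}\sim\sum_\gamma(-i)^{\nu_\gamma}|\Delta_\gamma|^{1/2}I_\gamma\sum_{n\ge0}a_n^\gamma\,Z_n(\sigma_\gamma), \tag{3.20}
> $$
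>
> with $a_n^\gamma$ given by (3.13). Each $\gamma$ is continued smoothly as the end points vary.

This also tells us how to integrate the transport equations through a caustic. Localizing step (ii) near the critical point shows that (3.18) solves $\partial_\tau k=iLk$ to all orders. Hence the $a_n^\gamma$ satisfy (2.2), with $|\Delta_\gamma|$ in place of $\Delta$, wherever the end points are non-conjugate.

By (3.4) and (3.13), the coefficient for the segment $\gamma|_{[0,s]}$ is a smooth function of $s$ divided by a power of $\det S(s)$. Along a null geodesic it is therefore the sum of a smooth function and finitely many pole terms, with no jumps or logarithms. For $n\ge1$ it follows that

$$
a_n^\gamma={\rm f.p.}\int_0^1ds\;s^{n-1}\Big[(|\Delta_\gamma|^{1/2}I_\gamma)^{-1}L\,(|\Delta_\gamma|^{1/2}I_\gamma\,a_{n-1}^\gamma)\Big](\gamma(s),x'), \tag{3.21}
$$

where f.p. is Hadamard's finite part. Applied to (3.1), this gives (3.2) beyond every caustic, with $\nu_\gamma=\lfloor\theta/\pi\rfloor$.

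## 4. Hadamard coefficients in five dimensions

For $d=5$, the contribution of each geodesic to (3.20) is

$$
\frac{1}{16\sqrt2\,\pi^2}\,\frac{U}{(\sigma+i0)^{3/2}},\qquad
U=\sum_nU_n\sigma^n=U_0\left(1+\sigma a_1-\sigma^2a_2+\tfrac13\sigma^3a_3+\dots\right). \tag{4.1}
$$

With the exact coefficients through $a_3$, the remainder is twice continuously differentiable, even across the light cone. To renormalize the stress-energy tensor by space-like point splitting, it is enough to know $U$ through fifth order in $X$ [8]. We obtain these terms on a general background.

All tensors in the short-distance expansions below are evaluated at the midpoint of $\gamma$. Reversing the sign of $q$ conjugates $a_n$, and so does exchanging $x$ and $x'$. In a midpoint expansion, terms even in $q$ are therefore even in $X$, and terms odd in $q$ are odd in $X$.

### 4.1. $U_0$

From (3.20),

$$
U_0=(-i)^{\nu_\gamma}|\Delta_\gamma|^{1/2}\exp\left(iq\int_\gamma A\right). \tag{4.2}
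$$

Its expansion through fifth order is given in [8]. We leave this factor unexpanded. It carries all the gauge dependence of the parametrix, and the remaining coefficients involve the potential only through $F_{\mu\nu}$.

### 4.2. $U_1$

We have $U_1=U_0a_1$, and (3.13) gives

$$
t\,a_1=\int_0^1\langle\mathcal V_2\rangle\,ds+\int_{s>s'}\langle\mathcal V_1(s)\mathcal V_1(s')\rangle\,ds\,ds' . \tag{4.3}
$$

To evaluate the charge dependence, define

$$
f_a=F_{aX},\qquad \zeta^a(s)=\int_0^1\mathcal G^{ab}(s,s')f_b(s')\,ds',\qquad \Gamma^{ab}(s)=\mathcal G^{ab}(s,s).
$$

Let $\Lambda^{ab}(s)$ be the mean of the two one-sided limits of $\partial_s\mathcal G^{ab}(s,s')$ at $s'=s$. The vector $\zeta$ is proportional to the first-order deflection of $\gamma$ by the Lorentz force, with its end points held fixed.

There are three contributions:

- The term $iqf\cdot y$ in $\mathcal V_1$ can pair with itself, which gives the $q^2$ term.
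- It can pair with a factor in the cubic terms of $\mathcal V_1$. This replaces one $y$ by $2iqt\zeta$, or one $v$ by $2iqt\dot\zeta$. The other two factors contract to $2t\Gamma$ or $2t\Lambda$.
- The two electromagnetic terms in $\mathcal V_2$ contract with themselves.

Adding these, we find

$$
a_1=a_1\big|_{q=0}+iq\,\omega-q^2\int_0^1f\cdot\zeta\,ds, \tag{4.4}
$$

$$
\begin{aligned}
\omega=\int_0^1ds\,\Big\{&\Gamma^{ab}\left[\nabla_aF_{bX}+\tfrac13\nabla_\zeta R_{XaXb}+\tfrac23\nabla_bR_{X\zeta Xa}+\tfrac43R_{\dot\zeta aXb}\right]\\
&+\Lambda^{ab}\left[F_{ba}+\tfrac43R_{a\zeta Xb}+\tfrac43R_{abX\zeta}\right]\Big\}.
\end{aligned}\tag{4.5}
$$

These expressions are exact. They hold in every dimension, and beyond caustics.

As a check, return to section 3.1 and put $u=s-\frac12$. Reflection in the great circle containing $\gamma$ shows that $\omega=0$. The force is transverse with magnitude $B\theta$, and

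$$
\zeta=\frac B\theta\left[\frac{\cos\theta u}{\cos(\theta/2)}-1\right].
$$

The last term of (4.4) then reproduces the last term of (3.2), on both sides of each caustic.

For the short-distance expansion, let $p=s(1-s)$. We iterate about the flat Green's function, which is $(1-s)s'\eta^{ab}$ for $s\ge s'$. This gives

$$
\Gamma=p\,\eta+\tfrac13p^2\mathcal K+O(X^3),\qquad \Lambda=-u\,\eta+O(X^2),\qquad \zeta=\tfrac12pf+\tfrac16up\,\dot f+O(X^3).
$$

The correction to $\mathcal G$ of first order in $\mathcal K$ is symmetric in its indices, so $\Lambda^{ab}F_{ba}$ does not contribute below fourth order.

We use the contracted Bianchi identity and the integrals $\int p\,ds=\frac16$, $\int p^2ds=\frac1{30}$ and $\int pu^2ds=\frac1{120}$. The first term of (4.5) gives

$$
\tfrac16j_X+\tfrac1{240}\nabla_X^2j_X+\tfrac1{90}R^a{}_X{}^b{}_X\nabla_aF_{bX}.
$$

The two terms containing derivatives of the Riemann tensor give

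$$
\tfrac1{60}f^a\nabla_aR_{XX}-\tfrac1{90}f^a\nabla_XR_{aX}.
$$

The remaining terms give

$$
\tfrac43\int_0^1(p\dot\zeta^a+u\zeta^a)R_{aX}\,ds=\tfrac1{180}\left(\dot f^aR_{aX}-f^a\nabla_XR_{aX}\right).
$$

We add the known neutral terms [5, 9], re-expanded about the midpoint, and obtain

$$
\begin{aligned}
a_1={}&P+\frac{iq}6j_X+\frac1{24}\left(\frac1{10}-\xi\right)\nabla_X^2R+\frac1{120}\Box R_{XX}-\frac1{90}R_{aX}R^a{}_X\\
&+\frac1{180}R^{ab}R_{aXbX}+\frac1{180}R_{abcX}R^{abc}{}_X-\frac{q^2}{12}F_{aX}F^a{}_X\\
&+iq\Big[\frac1{240}\nabla_X^2j_X+\frac1{90}R^a{}_X{}^b{}_X\nabla_aF_{bX}+\frac1{180}R^a{}_X\nabla_XF_{aX}\\
&\qquad+\frac1{60}F^a{}_X\left(\nabla_aR_{XX}-\nabla_XR_{aX}\right)\Big]+O(X^4).
\end{aligned}\tag{4.6}
$$

### 4.3. $U_2$

Here $U_2=-U_0a_2$, which we need through first order in $X$. The coincidence limit of $a_2$ is known [8, 9]. At first order only odd powers of $q$ occur, and a $q^3$ term is excluded because three factors of $F$ already have mass dimension six. It is quickest to find the term linear in $q$ from (4.6) and (2.2).

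Use normal coordinates $y$ and radial gauge at $x'$, and write $a_2=\frac12a_1^2+b$. Equation (2.2) becomes

$$
(2+y\cdot\partial)\,b=\partial_a(h^{ab}\partial_ba_1)-2iq\,h^{ab}\mathsf A_a\partial_ba_1 . \tag{4.7}
$$

Expanded about $x'$, we have $a_1|_{q=0}=P+\frac12\nabla_yP+\dots$ and

$$
\omega=\tfrac16j_y+\tfrac1{12}\nabla_yj_y+\omega_3+\dots .
$$

The cubic part $\omega_3$ is the square bracket in (4.6), with $X$ replaced by $y$ and $\frac1{240}$ replaced by $\frac1{40}$. Since $\nabla^aj_a=0$, the part of $b$ linear in $q$ vanishes at $y=0$. Write it as $iq\,b_y+O(y^2)$. Using $\partial_aR^a{}_y{}^b{}_y=-R^b{}_y$, equation (4.7) gives

$$
3b_y=\partial^2\omega_3-\tfrac1{18}R^a{}_yj_a+\tfrac12F_{ay}\nabla^aP . \tag{4.8}
$$

The Ricci and Bianchi identities give the four Laplacians required:

$$
\begin{aligned}
\partial^2\left(\nabla_y^2j_y\right)&=2\Box j_y+2R^a{}_yj_a,\\
\partial^2\left(R^a{}_y{}^b{}_y\nabla_aF_{by}\right)&=2R^{ab}\nabla_aF_{by}-3R_y{}^{abc}\nabla_aF_{bc},\\
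\partial^2\left(R^a{}_y\nabla_yF_{ay}\right)&=2R^{ab}\nabla_aF_{by}-2R^a{}_yj_a,\\
\partial^2\left(F^a{}_y[\nabla_aR_{yy}-\nabla_yR_{ay}]\right)&=F_{ay}\nabla^aR+6F^{ab}\nabla_aR_{by}.
\end{aligned}
$$

Substituting these into (4.8) and returning to the midpoint, we find

$$
\begin{aligned}
a_2={}&\frac12P^2+\frac16\left(\frac15-\xi\right)\Box R+\frac1{180}\left(R_{abcd}R^{abcd}-R_{ab}R^{ab}\right)-\frac{q^2}{12}F_{ab}F^{ab}\\
&+iq\Big[\frac16\nabla^a(PF_{aX})+\frac1{60}\Box j_X+\frac1{180}\left(F_{aX}\nabla^aR-R^a{}_Xj_a\right)\\
&\qquad+\frac1{90}\left(R^{ab}\nabla_aF_{bX}-R_X{}^{abc}\nabla_aF_{bc}\right)+\frac1{30}F^{ab}\nabla_aR_{bX}\Big]+O(X^2).
\end{aligned}\tag{4.9}
$$

Equations (4.1), (4.2), (4.6) and (4.9) determine $U$ up to $O(X^6)$ on an arbitrary background. This is the order required for the stress-energy tensor.

To compare with [8], apply $\exp(-\frac12\nabla_X)$ to each midpoint tensor, set $X^\mu=\sigma^{;\mu}$, and multiply by the expansion of $U_0$. In Minkowski space-time this reproduces the coefficients $U_{13\mu\nu\lambda}$ and $U_{21\mu}$ found there. The $q$-independent terms of $U_{12\mu\nu}$ in the preprint of [8] are twice ours. The mass term fixes the normalization: $U_1$ contains $-m^2\Delta^{1/2}$, which contributes $-\frac1{12}m^2R_{\mu\nu}$.

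## 5. Conclusions

We have obtained the Hadamard parametrix of a charged scalar field to all orders, in every dimension $d\geq3$, and without restriction to a normal neighbourhood. The coefficients (3.13) require only the Jacobi fields along the connecting geodesic and local background quantities on it. They determine the full singularity (3.20) of the Feynman Green's function after any number of caustics. In five dimensions, they supply the curved space-time terms left open in [8].

Those fifth-order terms could also be extracted from the computer algebra calculation of Groh, Saueressig and Zanusso [9], whose higher coefficients are printed only in part. Our advance over that work, and over the all-order Taylor formulae [10], is that (3.13) and (4.4) are exact at finite separation. Ottewill and Wardell [22] reach finite separation by integrating transport equations numerically within a normal neighbourhood.

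Beyond caustics, the existence of an expansion of the general type (3.20), and its leading phase, belong to the theory of Duistermaat and Hörmander [14]. Capoferri, Dappiaggi and Drago [15] give an algorithm for a global parametrix on space-times with compact Cauchy surfaces. Harte and Drivas [11] describe the leading singularity in four dimensions. Casals and Nolan [12] obtain subleading terms for a neutral field on $\mathbb M_2\times\mathbb S^2$ and on Schwarzschild space-time, and Buss and Casals [13] study the Feynman Green's function on the latter. To our knowledge, an explicit expression for every coefficient on a general background has not been given before, even for a neutral field.

Our method draws on several earlier ideas. Expansions about a classical path using the Jacobi Green's function go back to DeWitt-Morette [23], and the rescaling in section 3.4 is familiar from the propagation of coherent states [18]. Operator derivations of Feynman rules on curved space were given by de Boer, Peeters, Skenderis and van Nieuwenhuizen [24]. Closest to our section 3.4 is the work of Johnson-Freyd [25]. He constructs a formal path integral for a nonrelativistic charged particle on a Riemannian manifold, in volume-compatible coordinate patches, and proves its composition law. Our vertices are covariant and Lorentzian, and Result 2 identifies the series with the singularities of an actual quantum field. The use of broken geodesics follows Colin de Verdière [26]. Continuation around conjugate points was used for the Van Vleck-Morette determinant by Hollowood and Shore [27], and (3.21) justifies the corresponding rule for all the higher coefficients.

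Three limitations remain. The series (3.20) is asymptotic, and we make no claim about its convergence. When the end points are themselves conjugate, we have the integral representation (3.17) but no expansion in $\sigma$. Finally, global hyperbolicity excludes asymptotically anti-de Sitter space-times, where reflection at the boundary would have to be included. A natural next step is to evaluate (4.3) along null geodesics orbiting a five-dimensional charged black hole, and to use (4.6) and (4.9) to renormalize the stress-energy tensor on that background.
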